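\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}

\title{A hexagon in $\phi^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brown and Schnetz found two graphs in $\phi^4$ theory, one of them planar, whose
hypersurfaces have point-counts governed by a modular form of weight 3 and level 7.
Their proof combines denominator reduction with the arithmetic of singular K3 surfaces.
In this paper we give an elementary proof. We show by linear algebra that the
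$c_2$-invariant counts rigid plane frameworks over $\F_q$. For both graphs this count
reduces to a linear system around a hexagon, and then to the sum
$\sum_{k<q}\binom{2k}{k}^3$, which is evaluated by Clausen's identity. Completion
invariance of $c_2$ for all prime powers is a by-product.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the point-counting problem and the theorem of Brown and Schnetz, and then
describe the new proof and its relation to earlier work.

\subsection{Point-counts and the $c_2$-invariant}
For a connected graph $G$ with $N_G$ edges and $h_G$ loops, let $X_G\subset\A^{N_G}$ be
the zero locus of
$$\Psi_G=\sum_T\prod_{e\notin T}\alpha_e\ ,$$
where $T$ runs over the spanning trees of $G$. Throughout, $q=p^\nu$ is a power of a
prime $p$, and $[X_G]_q=\#X_G(\F_q)$. Kontsevich asked whether $[X_G]_q$ is always a
polynomial in $q$. The answer is yes up to twelve edges \cite{Stem}, but no in general
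\cite{BB}. The first explicit counter-examples \cite{DorynPoints}, \cite{SchnetzFq} were
still quasi-polynomial. The failure can be measured by the $c_2$-invariant
\cite{SchnetzFq}, \cite{BS}, which is the class $c_2(G)_q\in\Z/q\Z$ such that
$$[X_G]_q\equiv c_2(G)_q\,q^2 \mod q^3\ .$$
Its existence for the graphs considered here will come out of the proof.

\subsection{The modular counter-examples}
One calls $G$ \emph{primitive-divergent} if $N_G=2h_G$ and $N_\gamma>2h_\gamma$ for every
non-empty proper set of edges $\gamma$, and \emph{in $\phi^4$ theory} if no vertex has
degree above four. Given an ordering of the edges, take the largest number of vertices
shared by an initial segment and its complement. The minimum of this number over all
orderings is the \emph{vertex-width} of $G$.

Let $q+1-a_q$ be the number of $\F_q$-points of the projective cubic
$$E:\quad y^2+xy=x^3-x^2-2x-1\ .$$
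With $\eta(z)=z^{1/24}\prod_{k\geq1}(1-z^k)$, define integers $b_N$ by
$\sum_N b_Nz^N=\big(\eta(z)\eta(z^7)\big)^3$.

\begin{thm}\label{main} (Brown-Schnetz \cite{BS}, theorem 7).
There are primitive-divergent graphs $G_8$ and $G_9$ in $\phi^4$ theory, of vertex-width
4, such that $G_8$ is non-planar with 8 loops and 16 edges, $G_9$ is planar with 9 loops
and 18 edges, and both satisfy
$$c_2(G)_q\equiv-a_q^2\equiv-b_q \mod p$$
for all $q$. Hence $[X_G]_q\equiv-a_q^2q^2\equiv-b_qq^2 \mod pq^2$, and $[X_G]_q$ is not
a polynomial in $q$.
\end{thm}

The proof in \cite{BS} first expresses $c_2$ by denominator reduction, using identities
between Dodgson polynomials and the Chevalley-Warning theorem. For $G_8$, the elimination
of eleven edges and several changes of variables lead to a quartic surface. A
$20\times20$ intersection matrix shows that its resolution is a singular K3 surface, and
the modular form is then supplied by theorems of Shioda-Inose \cite{SI} and Livn\'e
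\cite{Liv}.

The planar graph needs in addition the double triangle theorem of \cite{BY}, together
with either a computer calculation or the completion conjecture (\cite{BS}, conjecture
4). That conjecture has since been proved for $q=2$ by Yeats and Hu \cite{Y}, \cite{HY},
and for all primes by Panzer and Yeats \cite{PY}, through their theory of Martin
invariants. By \cite{EY} it then holds modulo $p$ for all $q$.

\subsection{Results and plan of the paper}
We prove theorem \ref{main} by hand, without any of these results. In \S\ref{sectrigid}
we show that $c_2(G)_q$ counts, up to sign, certain rigid frameworks in the projective
plane over $\F_q$ (proposition \ref{formula}). The only tool is that an affine space of
positive dimension has a multiple of $q$ points. The formula has an evident symmetry,
which gives:

\begin{thm}\label{completion}
Let $\Gamma$ be a simple, 4-regular, 4-edge-connected graph with at least six vertices.
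For every $q$, the class $c_2(\Gamma-v)_q\in\Z/q\Z$ is independent of the vertex $v$.
\end{thm}

This is the completion conjecture for point-counts. The case $q\neq p$ was left open in
\cite{PY}. In \S\ref{sectgraphs} we apply the formula to a framework made of three
triangles and four bars. One cyclic $6\times 6$ determinant settles both graphs.

\begin{thm}\label{count}
We have $c_2(G_8)_q\equiv c_2(G_9)_q\equiv-H_q \mod q$, where
$$H_q=\#\Big\{(x_i,y_i)_{i=1,2,3}\in\F_q^6\ :\
\prod_{i}(x_i+y_i)^2\neq\prod_{i}x_iy_i\Big\}\ .$$
\end{thm}

In \S\ref{sectmodular} we show that
$H_q\equiv\sum_{k<q}\binom{2k}{k}^3\equiv a_q^2\equiv b_q \mod p$. The results which we
quote along the way are classical: the matrix-tree theorem, the identities of Clausen and
Jacobi, and Deuring's theorem on complex multiplication.

Several ideas are borrowed. Starting from a three-valent vertex follows \cite{BS}, \S3.2,
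and $G_8$ is the graph of that paper. Counting a matrix together with vectors in its
kernel is familiar from \cite{BB} and \cite{BSY}, and lemma \ref{swap} is a relative of
Doryn's duality theorem \cite{DorynInv}. Stress matrices, and the projective description
of motions by their centres, come from rigidity theory \cite{Con}, \cite{CW}, \cite{WW}.
Neither the congruence for $\sum\binom{2k}{k}^3$ nor its derivation from Clausen's
identity is new (see \cite{SunZH}, \cite{KLMSY}), and formula $(\ref{theta})$ for $b_N$
is well known. We include the short proofs.

\section{Rigid frameworks and the $c_2$-invariant}\label{sectrigid}
In this section and the next, $\F=\F_q$ and all congruences are modulo $q$.

\subsection{Linear systems}

\begin{lem}\label{lin}
i). The number of solutions of a system of affine-linear equations over $\F$ is
$\equiv0$ unless there is exactly one. In particular it is $\equiv0$ if there are more
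unknowns than equations.

ii). Take $m$ affine-linear functions on $\F^m$ whose linear parts have determinant
$\Delta$. The number of points where $r$ given ones are non-zero and the others vanish is
$\equiv(-1)^r$ if $\Delta\neq0$, and $\equiv0$ if $\Delta=0$.

iii). Let $M(x)$ be a $2\times2$ matrix of linear forms on a space of dimension $\geq3$.
The number of $x$ with $\det M(x)\neq0$ is $\equiv0$.
\end{lem}

\begin{proof}
Part {\it i)} is clear. In {\it ii)} the number is $(q-1)^r$ if $\Delta\neq0$, and
otherwise the set is stable under translation along a line. For {\it iii)}, count the
pairs $(x,\xi)$ with $\xi\in\F^2$ and $M(x)\xi=0$ by {\it i)}. Fixing $x$ gives the
required number, and fixing $\xi$ gives $0$.
\end{proof}

\subsection{Frameworks and stresses}
Let $\Gamma$ be as in theorem \ref{completion}, and let $vv'$ be an edge. Write $a,b,c$
for the other neighbours of $v$, and $a',b',c'$ for those of $v'$. The two triples may
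overlap. Set
$$G=\Gamma-v'\ ,\qquad K=\Gamma-v-v'\ .$$
The vertex set $V$ of $K$ has $n\geq4$ elements. The graph $G$ has $2n$ edges and $K$ has
$2n-3$. Only six edges leave $K$, whereas at least four leave each of its components, so
$K$ is connected.

\begin{defn}
A \emph{framework} is a three-dimensional subspace $U\subset\F^V$. A \emph{stress} of $U$
is a symmetric $V\times V$ matrix $\Omega$ such that $\Omega U=0$, and $\Omega_{uw}=0$
whenever $u\neq w$ are not adjacent in $K$. We call $U$ \emph{rigid} if its only stress
is $0$.
\end{defn}

Evaluating a basis of $U$ at a vertex $w$ gives a vector $P_w\in\F^3$. Thus a framework
is the same as a spanning family $(P_w)_{w\in V}$ up to $\GL_3(\F)$, and $\Omega U=0$
reads $\sum_w\Omega_{uw}P_w=0$ for all $u$. We write $[abc]=\det(P_a,P_b,P_c)$, and so
on. For $z\in\F^V$, define
\begin{align*}
R(z)&=\#\{U\hbox{ rigid}\ :\ [abc]\neq0,\ z\in U\}\ ,\\
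\Nn(K)&=\#\{U\hbox{ rigid}\ :\ [abc]\neq0,\ [a'b'c']\neq0\}\ .
\end{align*}
We first relate $c_2(G)_q$ to $R(\one)$, where $\one=(1,\ldots,1)$, and then $R(\one)$ to
$\Nn(K)$.

\subsection{Removing a three-valent vertex}
Orient the edges. For a function $x$ on $V$ and an edge $e$ from $u$ to $w$, let
$dx_e=x_w-x_u$. A \emph{flow} is a function on the edges with zero boundary. The
$\F$-valued flows on $K$ form a space of dimension $n-2$, whose orthogonal complement is
the image of $d$. Call a map $Q:V\to\F^2$ \emph{pinned} if $Q_a=(1,0)$, $Q_b=(0,1)$ and
$Q_c=(0,0)$.

\begin{lem}\label{vertex}
The number $[X_G]_q$ is divisible by $q^2$, and $-c_2(G)_q$ is congruent to the number of
triples $(\alpha,J,Q)$, where $\alpha\in\F^{2n-3}$, $J$ is an $\F^2$-valued flow on $K$,
$Q$ is pinned, and $dQ_e=\alpha_eJ_e$ for all edges $e$ of $K$.
\end{lem}

\begin{proof}
By the matrix-tree theorem (\cite{BEK}, \S2), $\Psi_G$ is the determinant of the bilinear
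form $\sum_e\alpha_ej_ej'_e$ on $H_1(G,\Z)$. As a basis take two cycles which run from
$c$ to $a$, resp.\ $b$, inside $K$ and return through $v$, followed by a basis of
$H_1(K,\Z)$. The matrix is
$$\begin{pmatrix}S&B\\B^T&D\end{pmatrix}\ .$$
Fix the parameters $\alpha$ of the edges of $K$. This fixes $B$ and $D$. As the three
parameters at $v$ vary, $S$ runs once through all symmetric $2\times2$ matrices. The
kernel of $D$ consists of the flows $j$ on $K$ such that $\alpha j=dx$ for some $x$, which
we make unique by requiring $x_c=0$. The restriction of $B$ to this kernel is
$$\rho:\ker D\to\F^2\ ,\qquad j\mapsto(x_a,x_b)\ .$$
Splitting off a complement to $\ker D$, on which $D$ is non-degenerate, leaves the matrix
$\left(\begin{smallmatrix}S'&\rho\\ \rho^T&0\end{smallmatrix}\right)$, where $S'$ is a
translate of $S$. It is invertible if and only if $\rho$ is injective and $S'$ is
non-degenerate on $\ker\rho^T$. The second condition holds for $q^3-q^2$ values of $S'$
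if $\ker\rho^T$ has dimension 1 or 2, and for all $q^3$ if it is zero. So if $\rho$ is
injective for $I$ values of $\alpha$, and bijective for $I'$ of them, then
$$q^{2n}-[X_G]_q=(q^3-q^2)I+q^2I'\ ,\qquad\hbox{and}\qquad c_2(G)_q\equiv I-I'\ .$$

Now use lemma \ref{lin} {\it i)}. First, $I$ is congruent to the number of $(\alpha,j,x)$
with $\alpha j=dx$ and $x_a=x_b=x_c=0$. For a fixed flow $j$ these are $2n-3$ linear
equations in $3n-6>2n-3$ unknowns, so $I\equiv0$. Secondly, $I'$ is congruent to the
number of $(\alpha,j,j')$ with $j,j'\in\ker D$, $\rho(j)=(1,0)$ and $\rho(j')=(0,1)$.
These are the triples in the statement, with $J=(j,j')$.
\end{proof}

\begin{lem}\label{swap}
The number of triples in lemma \ref{vertex} is congruent to $R(\one)$.
\end{lem}

\begin{proof}
We count in two ways the pairs $(J,Q)$, with $J$ a flow and $Q$ pinned, such that
\begin{equation}\label{parallel}
\det(J_e,dQ_e)=0\quad\hbox{for all edges $e$ of $K$}\ .
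\end{equation}
Since $J$ is a flow, the left-hand sides add up to zero, whether or not $Q$ is pinned. So
if one of $J$, $dQ$ is fixed and vanishes on some edge, then $(\ref{parallel})$ is a
linear system of rank $\leq2n-5$ for the other.

\emph{Fixing $J$.} If $J$ is nowhere zero, its pairs are in bijection with its triples.
If $J_e=0$ then $\alpha_e$ is free, so such flows contribute $\equiv0$ triples. We show
that they also contribute $\equiv0$ pairs. If the values of $J$ lie on a line through the
origin, we can translate $Q_w$ along this line, for a vertex $w\neq a,b,c$, and the count
is $\equiv0$. Otherwise $\GL_2(\F)$ acts freely on the orbit of $J$. The map
$(gJ,Q)\mapsto Q'=g^{-1}Q$ identifies the pairs over this orbit with the solutions $Q'$
of $(\ref{parallel})$ for $J$ which satisfy $Q'_c=0$ and $\det(Q'_a,Q'_b)\neq0$. The
solutions with $Q'_c=0$ form a space of dimension $\geq(2n-2)-(2n-5)=3$, so lemma
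\ref{lin} {\it iii)} gives $0$ again. Hence the numbers of pairs and of triples are
congruent.

\emph{Fixing $Q$.} The number of pairs is congruent to the number of $Q$ for which
$(\ref{parallel})$ forces $J=0$. The pinned maps $Q=(x,y)$ are in bijection with the
frameworks $U=\langle\one,x,y\rangle$ which contain $\one$ and have $[abc]\neq0$. A
stress of $U$ kills $\one$, so it is the Laplacian matrix of $K$ for some edge weights
$\omega_e$, and the remaining condition says that $\omega\,dQ$ is a flow. If $dQ$ is
nowhere zero, then $J=\omega\,dQ$ identifies the stresses with the solutions of
$(\ref{parallel})$. If $dQ_e=0$, then both spaces are non-zero: there is a stress with
$\omega$ supported on $e$, and $J$ ranges over a space of dimension $2n-4>2n-5$. Thus
$(\ref{parallel})$ forces $J=0$ exactly when $U$ is rigid.
\end{proof}

\subsection{Vertices at infinity}
A non-zero element $z\in U$ amounts to a choice of line at infinity in the plane of the
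points $P_w$. The next lemma says that certain vertices can be kept off this line.

\begin{lem}\label{infinity}
If $z\neq0$ vanishes at a vertex $w\neq a',b',c'$, then $R(z)\equiv0$.
\end{lem}

\begin{proof}
The $w$-coordinate cannot vanish on a rigid framework $U$, since otherwise the matrix
with a single $1$ in position $(w,w)$ would be a stress. Listing $w$ last, we therefore
have $U=U_0\oplus\langle(y,1)\rangle$ for a unique plane $U_0\subset\F^{V-w}$ and a
unique $y\in\F^{V-w}/U_0$. The condition $z\in U$ only involves $U_0$, which we fix. By
lemma \ref{lin} {\it i)} we may count, instead of rigid frameworks with $[abc]\neq0$, all
frameworks with $[abc]\neq 0$ together with a stress
$$\Omega=\begin{pmatrix}\Omega_0&r\\r^T&s\end{pmatrix}\ .$$
The equation $\Omega U=0$ is equivalent to $\Omega_0U_0=0$, $r=-\Omega_0y$ and
$s=-r^Ty$, because these imply $r^TU_0=0$. Fix $\Omega_0$ as well. Then $y$ determines
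$r$ and $s$, and gives a stress if and only if $\Omega_0y$ vanishes at the $n-1-\deg w$
non-neighbours of $w$ in $K$. These $y$ form a vector space of dimension
$$k\geq(n-3)-(n-1-\deg w)=\deg w-2\ .$$
If $w\neq a,b,c$, then $k\geq2$ and $[abc]$ is a linear form in $y$, so the count is $0$
or $q^k-q^{k-1}$. Otherwise $k\geq1$ and $[abc]$ does not depend on $y$, so the count is
$0$ or $q^k$.
\end{proof}

\begin{prop}\label{formula}
We have $c_2(\Gamma-v')_q\equiv(-1)^n\,\Nn(K)$.
\end{prop}

\begin{proof}
Add up $R(z)$ over all $z$ with $z_{a'}=z_{b'}=z_{c'}=1$. The number of such $z$ in a
given framework is $\equiv1$ if $[a'b'c']\neq0$, and $\equiv0$ if not, so the sum is
$\equiv\Nn(K)$. On the other hand, by lemma \ref{infinity}, only the $(q-1)^{n-3}$
nowhere zero $z$ contribute. Rescaling the coordinates of $\F^V$ preserves rigidity and
the condition $[abc]\neq0$, so each of them has $R(z)=R(\one)$. Hence
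$\Nn(K)\equiv(-1)^{n-3}R(\one)$, and we conclude by lemmas \ref{vertex} and \ref{swap}.
\end{proof}

The definition of $\Nn(K)$ is symmetric in $v$ and $v'$. Therefore
$c_2(\Gamma-v)_q=c_2(\Gamma-v')_q$ for every edge $vv'$, and theorem \ref{completion}
follows because $\Gamma$ is connected.

\section{The graphs at 8 and 9 loops}\label{sectgraphs}

\subsection{Combinatorial properties}
Let $K$ consist of the three triangles $012$, $134$, $589$ and the four edges $08$, $25$,
$35$, $49$. Add a vertex $6$ joined to $0,3,9$, a vertex $7$ joined to $2,4,8$, and the
edge $67$. The result is a 4-regular graph $\Gamma$, with no further triangles. Let
$\Gamma'$ be obtained from $\Gamma$ by deleting the edges $01$, $27$ and adding a vertex
$t$ joined to $0,1,2,7$. It is 4-regular, and its triangles are $02t$, $12t$, $134$,
$589$. Set
$$G_8=\Gamma-0\ ,\qquad G_9=\Gamma'-6\ ,\qquad K'=\Gamma'-6-7\ .$$
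Then $G_8$ has 9 vertices and 16 edges, and is labelled as in \cite{BS}, \S6.2. The graph
$G_9$ has 10 vertices and 18 edges. Both are in $\phi^4$ theory.

\begin{lem}\label{graphs}
The graphs $\Gamma$, $\Gamma'$ are 4-edge-connected. The graphs $G_8$, $G_9$ are
primitive-divergent of vertex-width 4. Moreover $G_9$ is planar and $G_8$ is not.
\end{lem}

\begin{proof}
\emph{Cuts.} Every edge cut of $\Gamma$ or $\Gamma'$ with at least two vertices on each
side has at least six edges. If not, the smaller side has $k\leq5$ vertices and spans at
least $2k-2$ edges. It is then a complete graph on four vertices, or one on five vertices
less at most two edges, so it contains four triangles. Our lists of triangles exclude
this. It follows that $\Gamma$, $\Gamma'$ are 4-edge-connected, and that a connected
proper subgraph $\gamma$ of $G_8$ or $G_9$ with $k\geq2$ vertices has at most $2k-3$
edges. This says that $N_\gamma>2h_\gamma$, and the inequality adds over components.

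\emph{Planarity.} A plane drawing of $G_8$ would have 9 faces of total length 32, hence
at least four triangles, but $G_8$ has only two. To draw $G_9$, place
$0,2,t,1,3,5,9,4,7,8$ in this order on a cycle, with the chords $12,25,58,89$ inside and
$0t,7t,14,34$ outside.

\emph{Vertex-width.} The following orderings show that it is at most 4:
\begin{align*}
G_8:\quad&12,13,14,25,27,34,35,36,47,49,59,58,67,69,78,89\ ,\\
G_9:\quad&02,0t,08,2t,12,25,1t,7t,58,78,89,47,49,59,14,13,34,35\ .
\end{align*}
In both graphs any two vertices have, between them, at least four further neighbours.
Indeed, no two three-valent vertices have the same neighbours or lie on a common
triangle, and the only edge on two triangles is $2t$, whose ends are four-valent. Given
an ordering, let $u,w$ be the first two vertices to run out of edges, breaking ties
arbitrarily, and let $e$ be the last edge at $w$. Each further neighbour not on $e$ has
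edges both before and after $e$, and the other end of $e$ has an edge before or after
$e$. So at least four vertices are shared, either just before or just after $e$.
\end{proof}

\subsection{Motions of three triangles}
We apply proposition \ref{formula} with $v=7$ and $v'=6$. Together with theorem
\ref{completion} it gives
\begin{equation}\label{both}
c_2(G_8)_q=c_2(\Gamma-6)_q\equiv\Nn(K)\ ,\qquad c_2(G_9)_q\equiv-\Nn(K')\ .
\end{equation}
Below, vectors $X,Y\in\F^3$ may appear in brackets, as in $[2X5]=\det(P_2,X,P_5)$.

\begin{lem}\label{centres}
Let $P_5,P_8,P_9$ be the standard basis of $\F^3$. Both $\Nn(K)$ and $-\Nn(K')$ are
congruent to the number of tuples of vectors $P_0,\ldots,P_4,X,Y$ such that
\begin{equation}\label{hinge}
[012]\neq0\ ,\qquad[134]\neq0\ ,\qquad X-Y\in\langle P_1\rangle\ ,
\end{equation}
\begin{equation}\label{hexagon}
[2X5]=0,\quad[X08]=0,\quad[039]\neq0,\quad[3Y5]=0,\quad[Y49]=0,\quad[428]\neq0\ .
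\end{equation}
\end{lem}

\begin{proof}
A relation $\sum r_wP_w=0$ supported on a triangle gives a stress $rr^T$. So we need only
consider frameworks in which every triangle carries a basis of $\F^3$. Each has a unique
representative with the given $P_5,P_8,P_9$.

A \emph{motion} is a family of linear forms $m_w$ on $\F^3$ such that $m_w(P_w)=0$ for
all vertices $w$, and $m_u(P_w)+m_w(P_u)=0$ for all edges $uw$. This system of $3n-3$
equations in $3n$ unknowns is the transpose of the one which defines stresses. Hence a
framework is rigid if and only if its motions form a space of dimension 3. Every
$Z\in\F^3$ gives a motion $m_w=\det(Z,P_w,\,\cdot\,)$. On a triangle the matrix
$m_u(P_w)$ is alternating, so there any motion has this form for a unique $Z$, called its
\emph{centre}. Rigidity therefore means that the only motion with centre $0$ on $589$ is
zero.

For $K$, such a motion is given by its centres $X$ on $012$ and $Y$ on $134$. They define
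the same form $m_1$ if and only if $X-Y\in\langle P_1\rangle$, and the edges
$25,08,35,49$ impose the four equations in $(\ref{hexagon})$. The two inequalities there
come from the definition of $\Nn(K)$. The claim for $K$ now follows from lemma \ref{lin}
{\it i)}.

For $K'$, the centres on $02t$ and $12t$ differ by a multiple of both $P_2$ and $P_t$, so
they are equal. We obtain the same conditions, except that $[012][428]\neq0$ is replaced
by $[02t][12t][4t8]\neq0$. The vector $P_t$ occurs nowhere else, and these three linear
forms in $P_t$ have determinant
$$\pm\det(P_0\times P_2,\,P_1\times P_2,\,P_4\times P_8)=\pm[012][428]\ .$$
Summing over $P_t$ by lemma \ref{lin} {\it ii)} gives $\Nn(K')\equiv-\Nn(K)$.
\end{proof}

\subsection{The hexagon}
The conditions $(\ref{hexagon})$ link consecutive vertices of the hexagon
$P_2,X,P_0,P_3,Y,P_4$. We count their solutions by projecting from $P_1$.

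\begin{prop}\label{hex}
We have $\Nn(K)\equiv-H_q$.
\end{prop}

\begin{proof}
Index the coordinates of $\F^3$ by $5,8,9$, and fix $P_1\neq0$. The cross product with
$P_1$ identifies $\F^3/\langle P_1\rangle$ with the plane $P_1^\perp$. Fix also the
images
\begin{gather*}
A=P_1\times P_2\ ,\quad A'=P_1\times P_0\ ,\quad
B=P_1\times P_4\ ,\quad B'=P_1\times P_3\ ,\\
C=P_1\times X=P_1\times Y\ .
\end{gather*}
What remains of $(\ref{hinge})$ is that $A\wedge A'\neq0$ and $B\wedge B'\neq0$. Each
vertex $W$ of the hexagon can still be moved to $W+\lambda_WP_1$. This changes
$\det(W,W',P_i)$ by
$$\lambda_W\,(P_1\times W')_i-\lambda_{W'}\,(P_1\times W)_i\qquad(i=5,8,9)\ .$$
So the six brackets in $(\ref{hexagon})$ are affine-linear in the six $\lambda_W$, with
determinant
$$\Delta=\begin{vmatrix}
C_5&-A_5&&&&\\
&A'_8&-C_8&&&\\
&&B'_9&-A'_9&&\\
&&&C_5&-B'_5&\\
&&&&B_9&-C_9\\
-B_8&&&&&A_8
\end{vmatrix}\ ,$$
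that is, $\Delta=A_8A'_8\,B_9B'_9\,C_5^2-A_5A'_9\,B'_5B_8\,C_8C_9$. By lemma \ref{lin}
{\it ii)}, summing over the $\lambda_W$ replaces $(\ref{hexagon})$ by the condition
$\Delta\neq0$.

Now $A\wedge A'$ and $\Delta$ are two linear forms in $A'\in P_1^\perp$, and they are
independent exactly when $\Delta\neq0$ at $A'=A$. By the same lemma, summing over $A'$
amounts to dropping the condition $A\wedge A'\neq0$ and setting $A'=A$. The same holds
for $B'$. Therefore
$$\Nn(K)\equiv\sum_{P_1\neq0}\#\{A,B,C\in P_1^\perp\ :\ \Delta_0\neq0\}\ ,$$
where
$$\Delta_0=(A_8B_9C_5)^2-A_5A_9\cdot B_5B_8\cdot C_8C_9\ .$$
For each $i$, as a function of $A_i,B_i,C_i$, this is a $2\times2$ determinant of linear
forms. If the $i$th coordinate of $P_1$ vanishes, these three variables are
unconstrained, and the term is $\equiv0$ by lemma \ref{lin} {\it iii)}. In each of the
other $(q-1)^3$ terms we can rescale the coordinates so that $P_1=(1,1,1)$, which
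multiplies $\Delta_0$ by a non-zero constant. Then $-A_8=A_5+A_9$, $-B_9=B_5+B_8$ and
$-C_5=C_8+C_9$, so the term equals $H_q$.
\end{proof}

Theorem \ref{count} follows from $(\ref{both})$, lemma \ref{centres} and proposition
\ref{hex}.

\section{A modular form of level 7}\label{sectmodular}
From now on congruences are modulo $p$, unless stated otherwise. Let
$$\sigma_q=\sum_{k=0}^{q-1}\binom{2k}{k}^3\ .$$

\subsection{The binomial sum}
Recall that $\sum_{x\in\F_q}x^i$ is $-1$ if $i$ is a positive multiple of $q-1$, and $0$
for all other $i\geq0$.

\begin{lem}\label{binomial}
We have $H_q\equiv\sigma_q\equiv\sigma_p^\nu$.
\end{lem}

\begin{proof}
Let $f=\prod(x_i+y_i)^2$ and $g=\prod x_iy_i$. The indicator function of $f\neq g$ is
$(f-g)^{q-1}=\sum_{k<q}f^kg^{q-1-k}$. Summing over $\F_q^6$ gives
$$H_q\equiv\sum_{k=0}^{q-1}\Big(\sum_{x,y\in\F_q}(x+y)^{2k}(xy)^{q-1-k}\Big)^3\ .$$
Only the monomial $(xy)^{q-1}$ contributes to the inner sum, and its coefficient is
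$\binom{2k}{k}$. The second congruence follows from Lucas' theorem in the form
$\binom{2k}{k}\equiv\prod\binom{2k_i}{k_i}$, where the $k_i$ are the digits of $k$ in
base $p$ (both sides vanish if some $2k_i\geq p$).
\end{proof}

\subsection{The elliptic curve}
The curve $E$ has discriminant $-7^3$ and $j$-invariant $-15^3$, so it has complex
multiplication by $\Oo=\Z[\theta]$, where $\theta=(1+\sqrt{-7})/2$. This ring is a
principal ideal domain with units $\pm1$. For $p\neq7$ we have
$a_q=\pi^\nu+\bar\pi^\nu\equiv a_p^\nu$, where $\pi,\bar\pi$ are the eigenvalues of
Frobenius and $\pi\bar\pi=p$. Deuring's theorem (\cite{Lang}, chapter 13, \S4) gives:
\begin{enumerate}
\item if $p$ is inert in $\Oo$, then $p\mid a_p$;
\item if $p$ splits in $\Oo$, then $\pi\in\Oo$ and $p\nmid a_p$.
\end{enumerate}

We also need the terminating case of Clausen's identity (\cite{SunZW}, lemma 4.1): for
integers $r,s$, the coefficient $T_m(r,s)$ of $x^m$ in $(x^2+rx+s)^m$ satisfies
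\begin{equation}\label{clausen}
T_m(r,s)^2=\sum_{k=0}^m\binom{m+k}{2k}\binom{2k}{k}^2s^k(r^2-4s)^{m-k}\ .
\end{equation}

\begin{lem}\label{curve}
We have $\sigma_q\equiv a_q^2$.
\end{lem}

\begin{proof}
For odd $p$, taking $4(x-2)$ and $4(2y+x)$ as new coordinates puts $E$ in the form
$$y^2=x(x^2+21x+112)\ .$$
For $p=7$ this is $y^2=x^3$, so $a_q=0$. Thus $a_q\equiv a_p^\nu$ for all $p$, and by
lemma \ref{binomial} we may assume $q=p$. One checks that $\sigma_7\equiv1+1-1-1=0$,
$\sigma_2=9$ and $a_2=1$.

Let $p=2m+1\neq7$. By Euler's criterion,
$$a_p\equiv-\sum_{x\in\F_p}x^m(x^2+21x+112)^m\equiv T_m(21,112)\ .$$
Since $m\equiv-1/2$, we have $\binom{m+k}{2k}\equiv(-16)^{-k}\binom{2k}{k}$ for
$k\leq m$, while $p$ divides $\binom{2k}{k}$ for $m<k<p$. In $(\ref{clausen})$ we have
$r^2-4s=-7$ and $s=(-16)(-7)$, so it becomes
$$a_p^2\equiv(-7)^m\sigma_p\ .$$
If $p$ splits, then $(-7)^m\equiv1$. If $p$ is inert, then $a_p\equiv0$ and hence
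$\sigma_p\equiv0$.
\end{proof}

\subsection{The eta product}

\begin{lem}\label{eta}
We have $b_q\equiv a_q^2$.
\end{lem}

\begin{proof}
Jacobi's identity states that $\eta(z)^3=\sum r\,z^{r^2/8}$, summed over the integers
$r\equiv1 \bmod 4$. Hence $2b_N=\sum rs$, summed over $r^2+7s^2=8N$ with
$r\equiv s \bmod 4$, because the even terms cancel under $s\mapsto-s$. These conditions
say that $(r+s\sqrt{-7})/2=\theta\beta$ for some $\beta\in\Oo$ of norm $N$, and then
$rs\sqrt{-7}=\theta^2\beta^2-\bar\theta^2\bar\beta^2$. The set of such $\beta$ is stable
under conjugation and $\theta^2-\bar\theta^2=\sqrt{-7}$, so
\begin{equation}\label{theta}
b_N=\frac12\sum_{\beta\in\Oo,\ \beta\bar\beta=N}\beta^2\ .
\end{equation}
If $p$ does not split, then $p$ is odd and divides the square of every $\beta$ of norm
$q$, so $b_q\equiv0\equiv a_q^2$. If $p$ splits, the elements of norm $q$ are
$\pm\pi^i\bar\pi^{\nu-i}$ for $0\leq i\leq\nu$. The integers $b_q$ and $a_q^2$ are then
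both congruent to $\pi^{2\nu}$ modulo $\bar\pi$, and so agree modulo $p$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The properties of the graphs are given by lemma \ref{graphs}, and the congruences by
theorem \ref{count} and lemmas \ref{binomial}, \ref{curve} and \ref{eta}. Suppose that
$[X_G]_q=F(q)$ for a polynomial $F(x)$, which must have rational coefficients. For the
infinitely many inert primes we have $p^3\mid F(p)$, so $x^3$ divides $F(x)$. But then
$p\mid a_p$ for all large split primes, contrary to Deuring's theorem.
\end{proof}

\subsection{Discussion}
Although no surface was needed in the proof, one is close at hand. With $f,g$ as in lemma
\ref{binomial}, the conditions $f\neq0$, $g\neq0$ and $fg\neq0$ have $0$, $1$ and $8$
solutions modulo $q$. On the locus $f=g\neq0$, put $u_i=x_i/(x_i+y_i)$. Theorem
\ref{count} then reads
$$c_2(G_8)_q\equiv c_2(G_9)_q\equiv
7-\#\Big\{u\in\F_q^3\ :\ \prod_{i=1}^3u_i(1-u_i)=1\Big\} \mod q\ ,$$
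and this surface takes the place of the quartic in \cite{BS}.

The ten triples in $(\ref{hinge})$ and $(\ref{hexagon})$, counting $1XY$ as one of them,
form a $10_3$ configuration of points and lines. Sink \cite{Sink} has shown that singular
K3 surfaces of discriminant $-7$ occur among the compactified realization spaces of such
configurations. It would be interesting to know whether proposition \ref{formula} relates
other modular $c_2$-invariants \cite{BSmod} to configurations in the same way.

\end{document}
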